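# Equation of state and quasi-particle properties of two-dimensional Bose-Fermi mixtures beyond second order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground-state energy of a dilute two-dimensional Bose-Fermi mixture is known to second order in the inverse-logarithmic couplings $g$. We derive in closed form, for any mass ratio, all further boson-fermion contributions that are larger than $g^4$. They are of order $g^3\ln g$, $g^3$, $g^{7/2}$, $g^4\ln^2 g$ and $g^4\ln g$. At second order in the boson-fermion coupling we also obtain elementary expressions for the energy, the fermionic residue and the effective mass at any concentration, from the Fermi-polaron to the Bose-polaron limit. The leading correction to the residue and the mass scales as $g_{\rm BF}^2/\sqrt{g_{\rm BB}}$, and replaces a previously reported $|g_{\rm BF}|^{3/2}$ law. The logarithmic term in the known stability condition is shown to cancel.

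## I. Introduction

Low-density expansions are among the few controlled benchmarks available for quantum mixtures. For Bose-Fermi (BF) mixtures in three dimensions, the mean-field stability condition was found in Ref. [1] and the first correction to the energy in Refs. [2,3]. The fermion-mediated interaction between bosons was analyzed in Refs. [4,5], and the enhancement of the direct boson-boson (BB) repulsion by a medium in Ref. [6].

In two dimensions (2D) the expansion parameters are inverse logarithms, so higher orders matter even in very dilute gases. Third-order equations of state exist for the Bose gas [7,8] and for the two-component Fermi gas [9]. For BF mixtures, D'Alberto *et al.* [10] derived the energy to second order and compared it with quantum Monte Carlo (QMC) simulations. They also gave expressions for the fermionic residue, the effective mass and the stability boundary.

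Later T-matrix [11,12] and variational [13] studies reach strong coupling, but they are not systematic expansions. To our knowledge, Ref. [10] remains the most accurate weak-coupling result. Two earlier works are also close to ours. Rakshit *et al.* [14] treated the 2D version of the second-order integral of Ref. [3] numerically, with a finite cutoff. Pastukhov [15] solved the corresponding problem for one impurity in a 2D Bose gas.

Here we obtain three results:

i) the equation of state up to a remainder $O(g^4)$, Eq. (20);

ii) closed forms for the $g_{\rm BF}^2$ terms of the energy, residue and effective mass at any concentration, Eqs. (10), (14), (24) and (27), the last two of which correct Ref. [10] at leading order;

iii) the cancellation of the logarithm in the stability condition, Eq. (29).

Section II contains the derivations, Sec. III examines limiting cases and the size of the new terms, and Sec. IV concludes. Appendix A evaluates the single-boson integrals. Appendix B gives the power counting that determines the remainders.

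## II. Perturbative expansion

### A. Model and expansion parameters

We set $\hbar=1$ and follow the conventions of Ref. [10]. The concentration is $x=n_{\rm B}/n_{\rm F}$, the mass ratio is $w=m_{\rm B}/m_{\rm F}$, and $m_r$ is the reduced mass. The single-component fermions have Fermi momentum $k_{\rm F}=\sqrt{4\pi n_{\rm F}}$, energy $\varepsilon_{\rm F}$, velocity $v_{\rm F}$ and density of states $N_0=m_{\rm F}/2\pi$.

Scattering lengths are defined by $\cot\delta_0=(2/\pi)\ln(ka)$, and finite-range effects are neglected. With a momentum cutoff $\Lambda$, the BF and BB contact interactions have strengths $U=-\pi/[m_r\ln(\Lambda a_{\rm BF})]$ and $V=-2\pi/[m_{\rm B}\ln(\Lambda a_{\rm BB})]$.

The couplings $g_{\rm BF}=-1/\ln(k_{\rm F}a_{\rm BF})$, of either sign, and $g_{\rm BB}=-1/\ln(n_{\rm B}a_{\rm BB}^2)>0$ are both proportional to a small parameter $g$. Unless stated otherwise, $x$ and $w$ are fixed. As in Ref. [10], we use many-body perturbation theory for the homogeneous state connected to the ideal mixture. Effects beyond all orders, such as $p$-wave pairing, are not considered.

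It is convenient to use

$$
\bar g=-\frac{1}{\ln(k_{\rm F}^2a_{\rm BB}^2)}=\frac{g_{\rm BB}}{1+g_{\rm BB}\ln(x/4\pi)},\qquad g_{\rm I}=\frac{(w+1)^2}{8w}g_{\rm BF}^2,\qquad L=\ln(x\bar g).\tag{1}
$$

To leading order $V=4\pi\bar g/m_{\rm B}$ and $N_0U^2=4\pi g_{\rm I}/m_{\rm B}$, so $g_{\rm I}$ measures the induced attraction between bosons. We also define

$$
\ell=\frac{w\ln w}{w-1}-\ln(w+1),\qquad \rho=\ln\frac{w+1}{w},\qquad K=\frac{w+1}{w-1}\left[\frac12{\rm Li}_2(1-w^{-2})-\rho\ln w\right].\tag{2}
$$

For $w=1$ these are $\ell=1-\ln2$, $\rho=\ln2$ and $K=2-2\ln2$.

The energy density of the pure Bose gas [7,8] can be written as ${\cal E}_{\rm B}=(2\pi n_{\rm B}^2/m_{\rm B})\Phi(\bar g)$. Here $\Phi(y)=G+G^2/2+c_{\rm B}G^3+\dots$, where $G$ solves $G^{-1}=y^{-1}-\ln(xG)$. The number $c_{\rm B}$ follows from Ref. [8], and we will not need its value. Solving for $G$ gives

$$
\Phi(y)=y+y^2\left[\ln(xy)+\tfrac12\right]+y^3\left[\ln^2(xy)+2\ln(xy)+c_{\rm B}\right]+O(y^4\ln^3y).\tag{3}
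$$

### B. Terms independent of the BB interaction

At fixed particle numbers, the zero-momentum part of the BF interaction adds the constant $Un_{\rm B}n_{\rm F}$ to the energy density, for any $V$. The remaining part transfers a nonzero momentum to a boson.

For $V=0$, a boson that leaves the condensate needs a second collision to return to it. Terms with two or three collisions therefore involve only one boson. Through third order the interaction energy is thus $n_{\rm B}E_{\rm P}$, where $E_{\rm P}$ is the energy of one boson in the Fermi sea (a Fermi polaron). Appendix A gives this energy and the polaron mass:

$$
E_{\rm P}=\frac{\pi n_{\rm F}}{m_r}\left[g_{\rm BF}+\left(\ell-\tfrac12\right)g_{\rm BF}^2+\left(\ell^2-\ell+\tfrac12-K\right)g_{\rm BF}^3+O(g^4)\right],\tag{4}
$$

$$
\frac{m_{\rm B}}{m_{\rm P}}=1-\frac{2g_{\rm I}}{w+1}+O(g^3).\tag{5}
$$

Since $dg_{\rm BF}/d\ln n_{\rm F}=g_{\rm BF}^2/2$, we also have

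$$
E_{\rm P}'\equiv\frac{dE_{\rm P}}{dn_{\rm F}}=\frac{\pi}{m_r}\left[g_{\rm BF}+\ell g_{\rm BF}^2+(\ell^2-K)g_{\rm BF}^3+O(g^4)\right].\tag{6}
$$

### C. Second order in the BF interaction at any concentration

The term of order $U^2$ in the energy density is

$$
{\cal E}_2=-\frac{U^2}{2}\int_{q,\omega}\chi(q,\omega)D(q,\omega),\qquad \int_{q,\omega}\equiv\int\frac{d^2q\,d\omega}{(2\pi)^3}.\tag{7}
$$

Here $\chi$ and $D$ are the imaginary-frequency density responses of the ideal Fermi gas and of the interacting Bose gas. Following Ref. [3], we use the Bogoliubov form $D=2n_{\rm B}\epsilon_q/(\omega^2+E_q^2)$. In it $\epsilon_q=q^2/2m_{\rm B}$, $E_q^2=\epsilon_q^2+c^2q^2$ and $c^2=Vn_{\rm B}/m_{\rm B}$.

This form is exact to first order in $V$. If two condensed bosons exchange a nonzero momentum only once, one density operator must act on each of them. The first-order correction to the ideal response $D_0$ is therefore $-VD_0^2$, as in Bogoliubov theory.

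We introduce

$$
z=\frac{q}{2k_{\rm F}},\qquad u=\frac{|\omega|}{v_{\rm F}q},\qquad b=\frac{m_{\rm B}c}{k_{\rm F}}=\sqrt{x\bar g},\qquad C=\sqrt{1+b^2}.
$$

For integrands even in $\omega$,

$$
\int_{q,\omega}=\frac{2N_0}{\pi}\int_0^\infty\! dz\int_0^\infty\! du\,(4\varepsilon_{\rm F}z)^2,\qquad N_0U^2D=\frac{xg_{\rm I}}{z^2+w^2u^2+b^2}.\tag{8}
$$

The 2D Lindhard function [16] is $\chi=N_0[1-z^{-1}{\rm Re}\sqrt{(z+iu)^2-1}]$. In the elliptic coordinates $z+iu=\cosh(\alpha+i\theta)$ it equals $N_0(1-\tanh\alpha)$. It is therefore a uniform superposition of filled ellipses:

$$
\chi=N_0\int_0^1dt\;\Theta\!\left[1-(1-t^2)\left(z^2+\frac{u^2}{t^2}\right)\right].\tag{9}
$$

The part of Eq. (7) with $D=D_0$ is already contained in $n_{\rm B}E_{\rm P}$. The rest, which we call ${\cal E}_{\rm mix}$, is ultraviolet finite. Setting $z=\sqrt R\cos\phi$ and $wu=\sqrt R\sin\phi$, and integrating over $R$, we obtain

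$$
{\cal E}_{\rm mix}=\frac{2g_{\rm I}}{w}\,\varepsilon_{\rm F}n_{\rm B}\,I(b^2),\tag{10}
$$

$$
I(b^2)=\frac4\pi\int_0^1\!dt\int_0^{\pi/2}\!d\phi\,\cos^2\!\phi\;b^2\ln\left(1+\frac{R_t}{b^2}\right),\qquad \frac1{R_t}=(1-t^2)\left(\cos^2\phi+\frac{\sin^2\phi}{w^2t^2}\right).\tag{11}
$$

The second derivative of $b^2\ln(1+R_t/b^2)$ with respect to $b^2$ is $-b^{-2}(1+b^2/R_t)^{-2}$. Moreover,

$$
1+\frac{b^2}{R_t}=P^2\cos^2\phi+\frac{Q^2}{t^2}\sin^2\phi,\qquad P^2=1+b^2(1-t^2),\qquad Q^2=t^2+\frac{b^2}{w^2}(1-t^2).
$$

The angular integral is then given by

$$
\frac4\pi\int_0^{\pi/2}\frac{\cos^2\phi\,d\phi}{(A^2\cos^2\phi+B^2\sin^2\phi)^2}=\frac1{A^3B}.\tag{12}
$$

Using $d(Q/P)/dt=(C^2-b^2/w^2)\,t/(P^3Q)$, we find

$$
b^2I''=-\int_0^1\frac{t\,dt}{P^3Q}=-\frac{w}{C(wC+b)}.\tag{13}
$$

Equation (11) implies $I'(\infty)=0$ and $I(0)=0$. One integration gives $I'=2\ln\{(wC+b)/[(w+1)b]\}$, and a second gives

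$$
\boxed{I=2b^2\ln\frac{wC+b}{(w+1)b}+\frac{2w}{w^2-1}\left[w\ln\left(C+\frac bw\right)-\ln(C+b)\right].}\tag{14}
$$

For $w=1$ the second term is $\ln(C+b)-b/(C+b)$.

Equation (14) holds to leading order in the BB coupling for every $b$. It thus also covers concentrations $x\gtrsim1/g$, which lie outside an expansion at fixed $x$. At fixed $x$, $b$ is small and

$$
I=b^2(1-2\rho-\ln b^2)+\frac{4b^3}{3w}+O(b^4).\tag{15}
$$

### D. Ground-state energy and chemical potentials

The non-analytic terms in Eq. (15) come from bosons with momenta of order $\sqrt g\,k_{\rm F}$. Appendix B derives the theory of these modes at fixed fermionic chemical potential $\mu_{\rm F}$. Up to $O(g^4)$ in the energy, they form an ordinary dilute Bose gas with energy offset $E_{\rm P}$, mass $m_{\rm P}$ and scattering length $a_{\rm P}$. The coupling $g_{\rm P}=-1/\ln(k_{\rm F}^2a_{\rm P}^2)$ is a power series in $g_{\rm BF}$ and $\bar g$ whose coefficients depend only on $w$.

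Just one additional graph survives. It is the one-loop graph containing the Landau-damping part $-N_0u$ of $\chi$, and its contribution to $I$ is

$$
-\frac{4b^2}{\pi w}\int_0^{\pi/2}\!d\phi\,\cos^2\!\phi\sin\phi\int_0^\infty\frac{\sqrt R\,dR}{R+b^2}=\frac{4b^3}{3w},
$$

now with $b^2=xg_{\rm P}$. The power divergence is absorbed in $g_{\rm P}$, leaving $-\pi b$ for the $R$ integral. This identifies the origin of the $b^3$ term in Eq. (15).

The potential $\Omega={\cal E}-\mu_{\rm F}n_{\rm F}$ is therefore $-N_0\mu_{\rm F}^2/2+\Omega_1(\mu_{\rm F})$, with

$$
\Omega_1=n_{\rm B}E_{\rm P}+\frac{2\pi n_{\rm B}^2}{m_{\rm B}}\left[\frac{m_{\rm B}}{m_{\rm P}}\Phi(g_{\rm P})+\frac{8\sqrt x}{3w}\,g_{\rm I}\,g_{\rm P}^{3/2}\right]+O(g^4).\tag{16}
$$

The right-hand side is evaluated at fermion density $N_0\mu_{\rm F}$. Since ${\cal E}_{\rm B}$ does not depend on $\mu_{\rm F}$, we have $\Omega_1'=N_0n_{\rm B}E_{\rm P}'+O(g^3)$ and $\Omega_1''=O(g^2)$. The Legendre transformation back to fixed $n_{\rm F}$ then gives

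$$
{\cal E}=\frac{\varepsilon_{\rm F}n_{\rm F}}2+\Omega_1(\varepsilon_{\rm F})+\frac{N_0}{2}(n_{\rm B}E_{\rm P}')^2+O(g^4).\tag{17}
$$

By Eq. (6), the third term equals $(2\pi n_{\rm B}^2/m_{\rm B})\,g_{\rm I}(1+2\ell g_{\rm BF})+O(g^4)$.

We fix $g_{\rm P}=\bar g+d_2+d_3+O(g^4)$, where $d_n$ is of order $g^n$, by comparing Eq. (17) with Secs. II B and II C. From Eq. (3),

$$
\Phi'(\bar g)=1+2\bar g(L+1)+\bar g^2(3L^2+8L)+O(g^2),\qquad \Phi''(\bar g)=2L+O(1).
$$

At second order the BF energy has no $n_{\rm B}^2$ term, so $d_2=-g_{\rm I}$. At third order, Eqs. (10) and (15) require

$$
2\ell g_{\rm BF}g_{\rm I}+d_3-\frac{2g_{\rm I}\bar g}{w+1}-2g_{\rm I}\bar g(L+1)=2g_{\rm I}\bar g(1-2\rho-L).
$$

The logarithms on the two sides were obtained independently, and they cancel as they must. Hence

$$
g_{\rm P}=\bar g-g_{\rm I}(1+2\ell g_{\rm BF})+g_{\rm I}\bar g\left(4-4\rho+\frac2{w+1}\right)+O(g^4).\tag{18}
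$$

The unknown fourth-order part of $g_{\rm P}$ multiplies a logarithm only at fifth order. All fourth-order logarithms in $(m_{\rm B}/m_{\rm P})\Phi(g_{\rm P})-\Phi(\bar g)$ are therefore determined. They are

$$
g_{\rm I}^2L+2\bar g\,d_3L-g_{\rm I}\bar g^2(3L^2+8L)-\frac{2g_{\rm I}\bar g^2L}{w+1}.\tag{19}
$$

Collecting all terms, we arrive at our main result:

$$
\boxed{\begin{aligned}{\cal E}={}&\frac{\varepsilon_{\rm F}n_{\rm F}}2+{\cal E}_{\rm B}+\frac{\pi n_{\rm B}n_{\rm F}}{m_r}\left[g_{\rm BF}+\left(\ell-\tfrac12\right)g_{\rm BF}^2+\left(\ell^2-\ell+\tfrac12-K\right)g_{\rm BF}^3\right]\\&+\frac{2\pi n_{\rm B}^2}{m_{\rm B}}\,g_{\rm I}\bigg\{2\bar g(1-2\rho-L)+\frac{8\sqrt x}{3w}\,\bar g^{3/2}\\&\qquad+L\left[g_{\rm I}-4\ell g_{\rm BF}\bar g+\bar g^2\left(\frac2{w+1}-8\rho-3L\right)\right]\bigg\}+O(g^4).\end{aligned}}\tag{20}
$$

Truncated at order $g^2$, this is the equation of state of Ref. [10]. The remainder contains no logarithm at order $g^4$.

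Differentiating Eq. (20) gives the chemical potentials. Through order $g^{7/2}$, with $\mu_{\rm B}^0=d{\cal E}_{\rm B}/dn_{\rm B}$,

$$
\mu_{\rm F}=\varepsilon_{\rm F}+n_{\rm B}E_{\rm P}'+\frac{2\varepsilon_{\rm F}}{w}x^2g_{\rm I}\bar g\left(1-\frac{2\sqrt{x\bar g}}{3w}\right),\tag{21}
$$

$$
\mu_{\rm B}=\mu_{\rm B}^0+E_{\rm P}+\frac{2\varepsilon_{\rm F}}{w}xg_{\rm I}\bar g\left(1-4\rho-2L+\frac{10\sqrt{x\bar g}}{3w}\right).\tag{22}
$$

### E. Quasi-particle residue

The Hartree shift is the same for all fermion lines, so we remove it from the energies. The second-order self-energy is then

$$
\Sigma(k,i\omega')=U^2\int_{q,\omega}D(q,\omega-\omega')\,G_0({\bf k}+{\bf q},i\omega),\qquad G_0^{-1}({\bf k},i\omega)=i\omega-e_k+\varepsilon_{\rm F},\tag{23}
$$

where $e_k=k^2/2m_{\rm F}$. It follows that $Z^{-1}-1=U^2\int_{q,\omega}\partial_\omega D\;{\rm Im}\,G_0$ at $k=k_{\rm F}$.

For $\omega>0$, the angular average of $G_0$ is $-[v_{\rm F}q\sinh(\alpha-i\theta)]^{-1}$. The Jacobian is $dz\,du=|\sinh(\alpha+i\theta)|^2d\alpha\,d\theta$. With $Y=\sinh^2\alpha$, Eqs. (8) and (12) give

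$$
\begin{aligned}Z^{-1}-1&=\frac{2w^2xg_{\rm I}}{\pi}\int_0^\infty\! dY\int_0^{\pi/2}\frac{\sin^2\theta\,d\theta}{[(Y+C^2)\cos^2\theta+(w^2Y+b^2)\sin^2\theta]^2}\\&=\frac{w^2xg_{\rm I}}2\int_0^\infty\frac{dY}{(Y+C^2)^{1/2}(w^2Y+b^2)^{3/2}}.\end{aligned}
$$

Thus, to order $g_{\rm BF}^2$ and for any $b$,

$$
\boxed{Z^{-1}=1+\frac{w\,xg_{\rm I}}{b\,(wC+b)}.}\tag{24}
$$

At fixed $x$ this becomes

$$
Z=1-\frac{(w+1)^2}{8w}g_{\rm BF}^2\left(\sqrt{\frac{x}{g_{\rm BB}}}-\frac xw\right)+O(g^{5/2}\ln g).\tag{25}
$$

Reference [10] found instead a leading term proportional to $|g_{\rm BF}|^{3/2}$ and independent of $g_{\rm BB}$. That calculation uses ideal bosons, for which $\partial_\omega\Sigma$ diverges at the Fermi level of the internal fermion line. The divergence was cut off by the difference $\mu_{\rm F}-\varepsilon_{\rm F}\simeq Un_{\rm B}$.

This difference is the Hartree shift, which displaces the internal line by the same amount and so cannot act as a cutoff. The divergence reappears in Eq. (24) as $b\to0$, and it is the BB repulsion that removes it.

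### F. Effective mass

No further loop integral is needed. In terms of the real energy $E$, Eq. (23) reads

$$
\Sigma(k,E)=U^2n_{\rm B}\int\frac{d^2k'}{(2\pi)^2}\frac{\epsilon_q}{E_q}\left[\frac{\Theta(k'-k_{\rm F})}{E-e_{k'}-E_q}+\frac{\Theta(k_{\rm F}-k')}{E-e_{k'}+E_q}\right],
$$

with ${\bf q}={\bf k}'-{\bf k}$. We differentiate $\mu_{\rm F}=\varepsilon_{\rm F}+Un_{\rm B}+\Sigma(k_{\rm F},\varepsilon_{\rm F})$ with respect to $\varepsilon_{\rm F}$ at fixed $n_{\rm B}$.

The derivatives acting on $k$ and $E$ add up to $m_{\rm F}/m^*-1$. The derivative of the step functions gives the Fermi-surface average of $N_0U^2D(q,0)$. Therefore

$$
\frac{\partial\mu_{\rm F}}{\partial\varepsilon_{\rm F}}=\frac{m_{\rm F}}{m^*}+\int_0^{2\pi}\frac{d\vartheta}{2\pi}\frac{xg_{\rm I}}{\sin^2(\vartheta/2)+b^2}=\frac{m_{\rm F}}{m^*}+\frac{xg_{\rm I}}{bC}.\tag{26}
$$

The left-hand side is $N_0\,\partial^2{\cal E}/\partial n_{\rm F}^2$. Since $b^2\propto1/n_{\rm F}$, Eqs. (6) and (10) show that it equals $1+2xg_{\rm I}/(w+1)+(2xg_{\rm I}/w)\,b^4I''$. Using Eq. (13), we obtain

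$$
\boxed{\frac{m_{\rm F}}{m^*}=1-xg_{\rm I}\left[\frac1{bC}+\frac{2b^2}{C(wC+b)}-\frac2{w+1}\right].}\tag{27}
$$

At fixed $x$,

$$
\frac{m_{\rm F}}{m^*}=1-\frac{(w+1)^2}{8w}g_{\rm BF}^2\sqrt{\frac x{g_{\rm BB}}}+\frac{w+1}{4w}xg_{\rm BF}^2+O(g^{5/2}\ln g).\tag{28}
$$

The term proportional to $xg_{\rm BF}^2$ agrees with Ref. [10], while the leading term is changed. The latter is the phonon mass enhancement familiar from metals, which was applied to three-dimensional mixtures in Ref. [17].

### G. Mechanical stability

Since $\partial\mu_{\rm F}/\partial n_{\rm F}>0$, the mixture is mechanically stable when $\partial^2\Omega/\partial n_{\rm B}^2>0$ at fixed $\mu_{\rm F}$. Near the boundary $\bar g=O(g_{\rm BF}^2)$, and Eq. (16) gives

$$
\frac{\partial^2\Omega}{\partial n_{\rm B}^2}=\frac{4\pi}{m_{\rm P}}\left[g_{\rm P}+O(g_{\rm P}^2\ln g_{\rm P})+O(g_{\rm BF}^4)\right].
$$

This expression is controlled and positive for $g_{\rm P}\gg g_{\rm BF}^4$ (Appendix B). For $-g_{\rm P}\gg g_{\rm BF}^4$ the long-wavelength phonons are unstable. The boundary therefore lies at $g_{\rm P}=O(g_{\rm BF}^4)$. By Eq. (18), the critical repulsion is

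$$
g_{\rm BB}^{\,c}=\frac{(w+1)^2}{8w}g_{\rm BF}^2\,(1+2\ell g_{\rm BF})+O(g_{\rm BF}^4).\tag{29}
$$

This confirms the cubic term implied by Ref. [10], which a third-order $n_{\rm B}^2$ term in the energy could have changed. The criterion of Ref. [10] also shifts the boundary by $-g_{\rm I}^2\ln g_{\rm I}$, through the logarithm in ${\cal E}_{\rm B}$. That shift is absent from Eq. (29). Indeed, the new terms in Eq. (20) complete $\bar g^2L$ to $(\bar g-g_{\rm I})^2L$, which vanishes on the mean-field boundary.

## III. Limiting cases and size of the corrections

### A. Static impurity

For $w\to\infty$ we have $\ell\to0$ and $K\to\pi^2/12$. The coefficients in Eq. (4) become $1$, $-1/2$ and $1/2-\pi^2/12$. The same values follow from Fumi's exact formula [18], $E_{\rm P}=-\pi^{-1}\int_0^{\varepsilon_{\rm F}}\delta_0\,de_k$.

### B. Bose polaron

For $b\to\infty$ the fermions become isolated impurities. Through order $g_{\rm BF}^2$, Eqs. (4), (10) and (14) give the interaction energy per fermion

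$$
\frac{\pi n_{\rm B}}{m_r}\left\{g_{\rm BF}+g_{\rm BF}^2\left[\ln b+\frac1{w-1}\ln\frac{w+1}2\right]\right\}.
$$

The Fermi momentum drops out to this order, as it should. Equation (24) gives $Z^{-1}=1+(w+1)g_{\rm BF}^2/(8g_{\rm BB})$. Both limits agree with Ref. [15] for all $w$.

Equation (27) gives $1-m_{\rm F}/m^*=wg_{\rm BF}^2/(8g_{\rm BB})$, which is half the value printed in the arXiv version of Ref. [15]. The single-impurity integral, with the substitution $T=\epsilon_q/E_q$, confirms our value:

$$
2U^2n_{\rm B}\int\frac{d^2q}{(2\pi)^2}\frac{w\epsilon_q^2}{E_q(E_q+w\epsilon_q)^3}=\frac{2w^2g_{\rm I}}{g_{\rm BB}}\int_0^1\frac{T\,dT}{(1+wT)^3}=\frac{wg_{\rm BF}^2}{8g_{\rm BB}}.
$$

### C. Equal masses

Let $\Delta{\cal E}={\cal E}-\varepsilon_{\rm F}n_{\rm F}/2-{\cal E}_{\rm B}-\varepsilon_{\rm F}n_{\rm B}g_{\rm BF}$. For $w=1$, Eq. (20) reads

$$
\begin{aligned}\frac{\Delta{\cal E}}{\varepsilon_{\rm F}n_{\rm B}g_{\rm BF}^2}={}&\tfrac12-\ln2+\left(\ln^22+\ln2-\tfrac32\right)g_{\rm BF}+x\bar g\ln\frac{e}{4x\bar g}+\tfrac43(x\bar g)^{3/2}\\&+\frac{xL}2\left[\tfrac12g_{\rm BF}^2-4(1-\ln2)g_{\rm BF}\bar g+\bar g^2(1-8\ln2-3L)\right]+O(g^2).\end{aligned}\tag{30}
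$$

The simulations of Ref. [10] correspond to $\bar g\simeq0.077$. As $g_{\rm BF}\to0$, the displayed terms change the second-order value $-0.19$ to about $-0.14$ for $x=0.245$, and to about $-0.10$ for $x=0.490$. For BF repulsion, the term $-0.326\,g_{\rm BF}$ acts in the opposite direction. The new terms are thus sizable, but they partly cancel.

We do not attempt a comparison with the QMC data. For $x=0.245$ and 49 fermions, the phonon scale $2bk_{\rm F}$ is close to the smallest nonzero momentum in the box, about $0.25k_{\rm F}$. A test of Eqs. (28) and (30) would therefore require control of bosonic finite-size effects.

## IV. Conclusions

We have extended the equation of state of the dilute 2D BF mixture from second order to all terms larger than $g^4$, for any mass ratio and either sign of the BF coupling. At this accuracy the bosons behave as a dilute gas of Fermi polarons, and Landau damping adds a term of half-integer order. We have also found the $g_{\rm BF}^2$ terms of the energy, residue and effective mass at all concentrations, and corrected the leading behavior of the last two.

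The non-logarithmic $g^4$ term has not been calculated. It would be needed to locate the stability boundary more precisely than in Eq. (29).

## Appendix A: One boson in the Fermi sea

A fermion at $k>k_{\rm F}$ and a hole at $p<k_{\rm F}$, together with the recoil of the boson, cost an energy $\Delta=e_k-e_p+\epsilon_{|{\bf k}-{\bf p}|}$. At third order, the middle collision scatters either the fermion or the hole, with opposite signs (see Ref. [19] for three dimensions). Writing $\int_k=\int d^2k/(2\pi)^2$,

$$
E_{\rm P}=Un_{\rm F}-U^2\int_p\int_k\frac1\Delta+U^3\left[\int_p\left(\int_k\frac1\Delta\right)^2-\int_k\left(\int_p\frac1\Delta\right)^2\right].\tag{A1}
$$

Let $\lambda=(w-1)/(w+1)$. The angular average of $1/\Delta$ is $2m_r[(k^2-p^2)(k^2-\lambda^2p^2)]^{-1/2}$. Hence

$$
\int_k\frac1\Delta=\frac{m_r}\pi\left[\ln\frac\Lambda{k_{\rm F}}-f\!\left(\frac{p^2}{k_{\rm F}^2}\right)\right],\qquad \int_p\frac1\Delta=\frac{m_r}\pi\,h\!\left(\frac{k_{\rm F}^2}{k^2}\right),
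$$

where

$$
f(s)=\ln\frac{\sqrt{1-s}+\sqrt{1-\lambda^2s}}2,\qquad h(s)=\frac12\int_0^s\frac{ds'}{\sqrt{(1-s')(1-\lambda^2s')}}.
$$

Substituting $\pi/(m_rU)=1/g_{\rm BF}-\ln(\Lambda/k_{\rm F})$ removes the cutoff from Eq. (A1). The second and third coefficients in Eq. (4) are then

$$
c_2=\int_0^1f\,ds,\qquad c_3=\int_0^1\left(f^2-\frac{h^2}{s^2}\right)ds.\tag{A2}
$$

The two functions satisfy $sf'+h'=1/2$ and vanish at $s=0$. At the other endpoint, $f(1)=\ln[\sqrt w/(w+1)]$ and $h(1)=\ln w/(2\lambda)$, so that $f(1)+h(1)=\ell$. Integration by parts gives $c_2=\ell-1/2$ and

$$
\int_0^1f^2ds=f(1)^2-c_2+2\int_0^1fh'\,ds,\qquad \int_0^1\frac{h^2}{s^2}ds=-h(1)^2+\int_0^1\frac hs\,ds-2\int_0^1hf'\,ds.
$$

Subtracting these, we find $c_3=\ell^2-c_2-K$, where $K=\int_0^1h\,ds/s=-\int\ln s\,dh$.

For $w>1$, set $\beta=\frac12\ln w$. The inverse of $h$ is $s=\sinh(\lambda h)\sinh(2\beta-\lambda h)/\sinh^2\beta$. Therefore

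$$
K=-\frac1\lambda\int_0^{2\beta}\!d\tau\,\ln\frac{\sinh\tau}{\sinh\beta}=\frac1\lambda\left[\frac{\pi^2}{12}-\frac12{\rm Li}_2(w^{-2})+\ln w\,\ln\left(1-\frac1w\right)\right].\tag{A3}
$$

The reflection formula for ${\rm Li}_2$ turns this into Eq. (2). Both Eq. (2) and the function $h$ are invariant under $w\to1/w$, so the result holds for all $w$.

For the mass, a boson momentum ${\bf P}$ changes $\Delta$ into $\Delta-{\bf P}\cdot{\bf q}/m_{\rm B}$, with ${\bf q}={\bf k}-{\bf p}$. Expanding the second-order energy in ${\bf P}$ gives

$$
1-\frac{m_{\rm B}}{m_{\rm P}}=2U^2\int_p\int_k\frac{\epsilon_q}{\Delta^3}=2U^2\int_{q,\omega}\frac{\epsilon_q\,\chi}{(\epsilon_q-i\omega)^3},
$$

where the frequency integral is done first. For each ellipse in Eq. (9), write $z^{-2}=(1-t^2)(1+T^2)$. The frequency range is then $|\omega|<wtT\epsilon_q$, and

$$
1-\frac{m_{\rm B}}{m_{\rm P}}=\frac{8g_{\rm I}}\pi\int_0^1\!dt\int_0^\infty\frac{wt\,T^2\,dT}{(1+T^2)(1+w^2t^2T^2)^2}=\int_0^1\frac{2g_{\rm I}\,dt}{(1+wt)^2}=\frac{2g_{\rm I}}{w+1}.\tag{A4}
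$$

## Appendix B: Power counting

We separate scales as in Refs. [7,20], at fixed chemical potentials and in units where $k_{\rm F}=m_{\rm F}=1$. A boson line is called soft if both $q^2$ and $\omega$ are $O(g)$. All other boson lines are called hard, and they can be expanded in powers of the couplings.

Hard lines and fermion lines are collected into vertices for the soft field $\psi$, which includes the condensate. Purely bosonic hard subgraphs only renormalize $V$, as in the pure gas. We assign each vertex an order $g^p$, counting $\psi$ as $O(1)$ and each of $\nabla^2$, $\partial_\tau$ and $\mu_{\rm B}-E_{\rm P}$ as $O(g)$.

A soft loop gives a factor $g^2$ and a soft propagator a factor $g^{-1}$. A connected graph with $l$ soft loops therefore contributes to the energy at order

$$
g^{\,1+l+\sum_i(p_i-1)}.\tag{B1}
$$

In density-phase variables the soft loops are infrared finite [7,8]. Logarithms of $g$ arise from their ultraviolet divergences, so graphs with $l=0$ contain none. A vertex with $p\ge4$ thus affects only the $O(g^4)$ remainder.

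Each vertex has a regular part, defined by expansion about the static uniform limit. It also has a singular part, due to fermions near the Fermi surface, which vanishes for static uniform $\psi$.

**Regular parts.** A subgraph with $2n$ boson legs and $l'$ internal loops contains $n+l'-1$ interactions.

- For $n=1$ we obtain $E_{\rm P}$, and corrections of relative order $g^2$ to the coefficients of $\partial_\tau-\mu_{\rm B}+E_{\rm P}$ and $\nabla^2$. Once $\psi$ is normalized, these amount to $m_{\rm B}\to m_{\rm P}$. Higher derivatives have $p\ge4$.
- For $n=2$ we obtain a contact interaction. It defines $g_{\rm P}$ as a power series with coefficients independent of $n_{\rm B}$. The static $\chi$ is constant for $q<2k_{\rm F}$, so regular derivative terms need three interactions and have $p\ge4$.
- For $n\ge3$ the only candidate with $p<4$ is the static fermion triangle. It is proportional to $\partial^2n_{\rm F}/\partial\mu_{\rm F}^2$ of the ideal gas, which vanishes in 2D.

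**Singular parts.** Consider a fermion loop with $N$ density insertions that carry nonzero soft momenta. Static uniform insertions only shift $\mu_{\rm F}$, and hard corrections change the vertices and dispersion by a relative amount $O(g)$.

A transfer $q\sim g^{1/2}$ keeps a fermion within $O(g)$ of the Fermi surface only if it is tangent to the surface within an angle $O(g^{1/2})$. This is the usual patch scaling [21]. The most singular region has $N$ propagators of order $1/g$, in a frequency-momentum volume $g\cdot g\cdot g^{1/2}$. Including the factor $U^N$, we find $p\ge5/2$.

- For $N\ge3$ the graph needs at least two soft loops. By Eq. (B1) it is at most of order $g^{9/2}$, up to logarithms.
- For $N=2$ we have $\chi=N_0[1-u+O(u^3,uz^2)]$ with $u,z\sim g^{1/2}$. The term linear in $u$ has $p=5/2$, and contributes at order $g^{7/2}$ for $l=1$. A second soft loop, a second such vertex, or a correction to this vertex gives order $g^{9/2}$ or smaller, up to logarithms.

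These cases exhaust the vertices and give Eq. (16).

**Quasi-particle properties.** A soft line attached at both ends to fermions near the Fermi surface costs a factor $U^2g^{5/2}g^{-1}g^{-2}\sim g^{3/2}$. This is the size of the leading terms in Eqs. (25) and (28). Corrections to $D$ and to the BF vertex are of relative order $g\ln g$ at most. A second such line, or a third-order hard graph, contributes at order $g^3$, up to logarithms. The remainder in both equations is therefore $O(g^{5/2}\ln g)$.

**Vicinity of the instability.** When $\bar g=O(g_{\rm BF}^2)$, the soft scale is set by $g_{\rm P}$. The leading soft loop is then $O(g_{\rm P}^2\ln g_{\rm P})$. The factor found in the previous paragraph becomes $g_{\rm I}/\sqrt{g_{\rm P}}$, which is also the ratio of the Landau-damping vertex to the contact vertex. The regular three-boson vertex is $O(g_{\rm BF}^4)$. Equation (16) thus remains controlled as long as $g_{\rm P}\gg g_{\rm BF}^4$.
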